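\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Poly-context-free lattices in products of trees are reducible}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We prove that a cocompact lattice in a product of finitely many locally finite trees has poly-context-free word problem if and only if it is virtually a direct product of free groups. This confirms a conjecture of Bondarenko (2024), who treated the quaternionic lattices of Stix and Vdovina. We also prove that amenable poly-context-free groups are virtually abelian, which settles Brough's conjecture on soluble groups. Both results come from an exchange lemma for words cut into many pieces. For lattices it is combined with entropy estimates for random rectangles.

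\vspace{0.2cm}\textit{2020 Mathematics Subject Classification}: 20F10, 68Q45, 20F65, 20E08
\end{abstract}

\section{Introduction}

By the Muller--Schupp theorem \cite{MS}, the groups with context-free word problem are the finitely generated virtually free groups. A finite intersection of context-free languages is called \textit{poly-context-free}, and so is a finitely generated group $G$ whose word problem $\WP(G)$ is such a language. Brough \cite{Brough} showed that this property does not depend on the generators and passes to finitely generated subgroups, finite index overgroups and direct products. She conjectured that every poly-context-free group virtually embeds in a direct product of free groups, and in particular that the soluble ones are virtually abelian. She proved the latter for nilpotent, polycyclic, metabelian and torsion-free soluble groups.

Lattices in products of trees are a natural test for the conjecture. By a \textit{lattice} in a product $T_1\times\dots\times T_d$ of locally finite trees we mean a group acting on every $T_i$ so that the action on the vertices of the product has finite stabilizers and finitely many orbits. Thus lattices are cocompact, and they may have torsion. (If a group permutes the factors, we pass to a subgroup of finite index.) A lattice is \textit{reducible} if it is virtually a direct product of free groups.

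Bondarenko \cite{Bon} proved that the quaternionic lattices $\Gamma_\tau$ of Stix and Vdovina \cite{SV} are not poly-context-free. His proof uses anti-tori and endomorphisms that exist in positive characteristic. He conjectured that the conclusion holds for every irreducible lattice. We prove this conjecture.

\begin{theorem}\label{thm:lattice}
A lattice in a product of finitely many locally finite trees is poly-context-free if and only if it is reducible.
\end{theorem}

The theorem covers the arithmetic lattices in characteristic zero, the simple groups of Burger and Mozes \cite{BM}, and the groups $\Gamma_4$ and $\Gamma_{3,2}$ left open in \cite{Bon}.

The arguments in \cite{Bon,Brough} intersect the word problem with bounded languages. We work with random words instead. If a relation in a poly-context-free group is cut into pieces, then the value of a typical piece is determined by boundedly many other pieces and logarithmically many extra bits (Lemma~\ref{lem:exchange}). A short counting argument then gives a second case of Brough's conjecture.

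\begin{theorem}\label{thm:amenable}
A finitely generated amenable group is poly-context-free if and only if it is virtually abelian. In particular, this holds for soluble groups, and no group of intermediate growth is poly-context-free.
\end{theorem}

Intermediate growth was recently excluded for subgroups of Thompson's group $V$ in \cite{BDPR}, but poly-context-free groups are not known to embed in $V$.

A finitely generated group quasi-isometric to a product of non-abelian free groups of finite rank is virtually a lattice in a product of trees \cite{Ahlin,MSW}. Hence Theorem~\ref{thm:lattice} describes the poly-context-free groups in these quasi-isometry classes.

\begin{corollary}
A finitely generated group quasi-isometric to $F_2\times\dots\times F_2$ is poly-context-free if and only if it is virtually a direct product of free groups.
\end{corollary}

\section{Derivation trees and poly-context-free languages}

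All grammars are in Chomsky normal form. A derivation tree is then a binary tree whose nodes are labeled by nonterminals and whose leaves are the positions of the derived word. Suppose that $l\geq 1$ leaves are marked. The subtree spanned by the root and the marked leaves splits into at most $2l$ disjoint descending paths, each of which stops at the first marked leaf or branching node of this subtree that it meets. We call them \textit{chains}. A chain, together with the subtrees hanging from it, is a derivation $A\Rightarrow^* xBy$, where the factors $x,y$ may be empty and contain no marked position.

A \textit{factorization} in a language $L$ is a tuple $(w_1,\ldots,w_m)$ of nonempty words, called \textit{pieces}, with $w_1\ldots w_m\in L$. The first lemma is a version for many pieces of the interchange lemma of Ogden, Ross and Winklmann \cite{ORW}.

\begin{lemma}\label{lem:exchange}
Let $L$ be an intersection of $k$ context-free languages. To every factorization $(w_1,\ldots,w_m)$ in $L$ one can assign a \emph{skeleton}, which determines a graph on $\{1,\ldots,m\}$ with at most $4km$ edges, so that the following holds.
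\begin{enumerate}
\item There is a constant $C$ such that, for all $m\geq1$ and $n\geq 2$, the factorizations with $m$ pieces and total length at most $mn$ have at most $n^{Cm}$ different skeletons.
\item Let $(w_i)$ and $(w_i')$ have the same skeleton and let $I\subseteq\{1,\ldots,m\}$. Suppose that $w_i=w_i'$ for every $i\notin I$ adjacent to $I$. Then replacing $w_i$ by $w_i'$ for all $i\in I$ gives a factorization in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $k=1$, since in general we can take the tuple of $k$ skeletons and the union of their graphs. Choose a derivation tree of $w_1\ldots w_m$ and mark the first and the last position of every piece. There are at most $4m$ chains $A\Rightarrow^*xBy$. A nonempty factor $x$ or $y$ has no marked position, so it lies inside one piece. If $x$ and $y$ are nonempty and lie in different pieces, join these pieces by an edge.

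The skeleton consists of the binary tree formed by the chains, the data $A,B,|x|,|y|$ for every chain, the letters at the marked positions, and the lengths of the pieces. It determines the positions of all the factors $x,y$, and hence the graph. There are $2^{O(m)}$ choices for the tree, the nonterminals and the letters. The rest is a list of at most $9m$ non-negative integers with sum at most $2mn$, for which there are at most $\binom{2mn+9m}{9m}=n^{O(m)}$ choices. This proves the first item.

In the second item, consider the two factors of the new word at the positions of a given chain. By the assumption, they both agree with those of $w_1\ldots w_m$ or both agree with those of $w_1'\ldots w_m'$. In either case the derivation $A\Rightarrow^*xBy$ exists. The productions at the lower ends of the chains are determined by the skeleton. So these derivations assemble into a derivation of the new word.
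\end{proof}

The second lemma follows the usual proof of Parikh's theorem \cite{Parikh}. What we need is that the period does not depend on $u$ and $v$.

\begin{lemma}\label{lem:pump}
Let $L$ be a poly-context-free language over $\Delta\sqcup\{a,b\}$. There is $P\geq 1$ such that, for all nonempty words $u,v$ over $\Delta$ and all $t$ large enough in terms of $|uv|$,
\[
a^tub^tv\in L \quad\Rightarrow\quad a^{t+iP}ub^{t+iP}v\in L \ \mbox{ for all $i\geq 0$}.
\]
\end{lemma}
\begin{proof}
Taking a common multiple of periods and intersecting with a regular language, we may assume that $L$ is context-free and $L\subseteq a^*\Delta^+b^*\Delta^+$. Let its grammar have $r$ nonterminals. A \textit{pump} is a derivation $A\Rightarrow^*xAy$ with $xy\in\{a,b\}^+$ and $|xy|\leq r2^r$. Its \textit{vector} $(p,q)$ counts the letters $a$ and $b$ in $xy$. If we insert it at a node labeled $A$ in a derivation tree of $a^sub^tv$, where $t\geq 1$, the new word is in $L$ and therefore equals $a^{s+p}ub^{t+q}v$.

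In a derivation tree of $a^tub^tv$ mark the positions of $u$ and $v$. If a subtree hanging from a chain has more than $2^r$ leaves, then it has a node of height $r$, and there is a pump below this node. If there is no such subtree but some chain has more than $r$ nodes, then a repeated label among its first $r+1$ nodes gives a pump. So we can remove pumps one at a time until at most $2|uv|r2^r$ letters $a,b$ remain. Hence the distance from $(t,t)$ to the cone spanned by the vectors of the removed pumps is bounded in terms of $|uv|$.

Only finitely many cones can arise, and they are closed. For large $t$ our cone must therefore contain $(1,1)$. Then $(P,P)$ is a non-negative integer combination of these vectors, for some $P$ depending only on the grammar. Each removed pump can be inserted in the original tree any number of times, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:power}
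Let $G$ be poly-context-free and $g\in G$. There is $P\geq 1$ such that every element commuting with some positive power of $g$ commutes with $g^P$.
\end{proposition}
\begin{proof}
Add letters $a,b$ representing $g,g^{-1}$ to the generators and apply Lemma~\ref{lem:pump} to $\WP(G)$, with $u,v$ representing $c,c^{-1}$. If $c$ commutes with a positive power of $g$, then it commutes with $g^t$ for arbitrarily large $t$, hence with $g^{t+P}$, and hence with $g^P$.
\end{proof}

\section{The simplest case: amenable groups}

Let $G$ be a group whose word problem is an intersection of $k$ context-free languages. Fix a finite symmetric generating set containing $1$. Let $B_n$ be the ball of radius $n$, and for $g\in G$ fix a shortest nonempty word $\hat g$ representing $g$. We will use Tur\'an's bound: a graph with $m$ vertices and at most $lm$ edges has an independent set of size at least $m/(2l+1)$.

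\begin{proposition}\label{prop:loops}
There is a constant $C$ such that, for all $m\geq 1$, $n\geq 2$ and $S\subseteq B_n$,
\[
|\{(s_1,\ldots,s_m)\in S^m : s_1\ldots s_m=1\}|\leq n^{Cm}|S|^{m-m/(8k+1)}.
\]
\end{proposition}
\begin{proof}
Fix the skeleton of the factorization $(\hat s_1,\ldots,\hat s_m)$ and an independent set $J$ in its graph with $|J|\geq m/(8k+1)$. Suppose that two solutions $(s_i)$ and $(s_i')$ have this skeleton and agree outside $J$. For $j\in J$, Lemma~\ref{lem:exchange} with $I=\{j\}$ gives $s_1\ldots s_{j-1}s_j's_{j+1}\ldots s_m=1$, so $s_j'=s_j$. Thus each skeleton accounts for at most $|S|^{m-|J|}$ solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
Let $G$ be amenable and poly-context-free, and take $S=B_n$. By Kesten's criterion \cite{Kesten}, the $m$th root of the number of solutions has upper limit $|B_n|$ as $m\to\infty$. Proposition~\ref{prop:loops} gives $|B_n|\leq n^{C(8k+1)}$. So $G$ has polynomial growth and is virtually nilpotent by Gromov's theorem \cite{Gromov}. Nilpotent poly-context-free groups are virtually abelian, and finitely generated virtually abelian groups are poly-context-free \cite{Brough}.
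\end{proof}

For lattices we need the same count for the action by conjugation. Given a probability measure $\mu$ on $G$, call $c\in G$ \textit{$p$-generic} if every coset $C_G(c)s$ of its centralizer has measure at most $p$.

\begin{proposition}\label{prop:conj}
There is a constant $C\geq 1$ with the following property. Let $m\geq1$, $n\geq 2$, $0<p\leq 1$, and let $\mu$ be a probability measure on $B_n$. Let $\mathcal{A}$ be the set of $(s_1,\ldots,s_m)\in B_n^m$ for which there exist $c_0,\ldots,c_m\in B_m$ such that $c_j=s_j^{-1}c_{j-1}s_j$ for all $j$, and $c_{j-1}$ is $p$-generic for all but at most $m/C$ indices $j\in\{1,\ldots,m\}$. Then
\[
\mu^m(\mathcal{A})\leq (n^Cp^{1/C})^m.
\]
\end{proposition}
\begin{proof}
For every sequence in $\mathcal{A}$ choose such elements $c_j$ and consider the factorization
\[
(\hat s_1,\ldots,\hat s_m,\ \hat c_m,\ \hat s_m^{-1},\ldots,\hat s_1^{-1},\ \hat c_0^{-1})
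\]
in $\WP(G)$. In the graph of its skeleton delete the two vertices corresponding to $c_0,c_m$, and identify the two vertices corresponding to each $s_j$, discarding loops. We get a graph on $\{1,\ldots,m\}$ with at most $16km$ edges. If $C\geq 2(32k+1)$, it has an independent set $J$ such that $|J|\geq m/C$ and $c_{j-1}$ is $p$-generic for all $j\in J$.

There are $n^{O(m)}$ possibilities for the skeleton, $c_0$, $c_m$ and $J$. Let $(s_i)$ and $(s_i')$ share these data and agree outside $J$, and let $(c_i)$ be the elements chosen for $(s_i)$. For $j\in J$, Lemma~\ref{lem:exchange} allows us to replace $s_j$ by $s_j'$ in both places. This gives $(s_j')^{-1}c_{j-1}s_j'=c_j$, so $s_j'\in C_G(c_{j-1})s_j$. By Fubini's theorem, the sequences with given data have measure at most $p^{|J|}\leq p^{m/C}$. The bound follows for $C$ large enough.
\end{proof}

\section{Lattices in products of trees}

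Until the proof of Theorem~\ref{thm:lattice}, let $\Gamma$ be a lattice in $T_1\times T_2$ whose word problem is an intersection of $k$ context-free languages. We assume that both trees are infinite and have no leaves. By cocompactness they have no proper invariant subtrees. The stabilizer of a vertex of one tree is a lattice in the other tree, so it is infinite, finitely generated and virtually free. Let $Q_i$ be the kernel of the action of $\Gamma$ on $T_i$.

We first treat the case of an infinite kernel.

\begin{proposition}\label{prop:kernel}
If $Q_1$ is infinite, then the stabilizer $A$ of any vertex $y\in T_2$ has finite image in $\Aut(T_2)$. In particular, $Q_2$ is infinite.
\end{proposition}
\begin{proof}
The group $Q_1$ is infinite and virtually free, and it acts properly on $T_2$. So it contains hyperbolic elements. The union of their axes is a $\Gamma$-invariant subtree and hence equals $T_2$. If an element of $A$ commutes with a nontrivial power of a hyperbolic element, then it fixes the axis pointwise. Conjugation by $A$ preserves $d(y,cy)$, so all orbits of $A$ on $Q_1$ are finite.

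By Proposition~\ref{prop:power}, every $a\in A$ has a positive power that centralizes $Q_1$. This power acts trivially on $T_2$. Thus the image $\bar A$ of $A$ in $\Aut(T_2)$ is a finitely generated torsion group. We will show that it has polynomial growth. It is then virtually nilpotent by Gromov's theorem, and therefore finite.

Let $n\geq 2$ and let $S\subseteq A\cap B_n$ be a nonempty set that maps injectively to $\bar A$. Take a ball $U$ around $y$ on which the elements of $S$ act in different ways. Choose a finite $A$-invariant set of hyperbolic elements of $Q_1$ whose axes cover $U$, and let $M$ be the group they generate. If $a\in A$ acts nontrivially on $U$, then $C_M(a)$ has infinite index in $M$, since otherwise $a$ would commute with a power of every generator. There are finitely many such subgroups $C_M(a)$, because $A$ acts on $M$ through a finite group. A group is never a finite union of subgroups of infinite index \cite{Neumann}. So there is $c\in M$ whose centralizer in $A$ fixes $U$ pointwise.

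Every $A$-conjugate of $c$ has the same property, and is therefore $|S|^{-1}$-generic for the uniform measure on $S$. For large $m$ all these conjugates lie in $B_m$. Then $S^m\subseteq\mathcal{A}$ in Proposition~\ref{prop:conj}, and we get $|S|\leq n^{C^2}$.
\end{proof}

It remains to show that one of the kernels is infinite. If $T_i$ is a line, then $Q_i$ is infinite, so we assume that neither tree is a line. We will estimate from both sides how much the top of a random rectangle differs from its bottom. We write $H$ for Shannon entropy and $I$ for mutual information, with logarithms to base $2$.

The \textit{walk} on $T_i$ is the Markov chain on oriented edges that moves from an edge to a uniformly chosen edge continuing it without backtracking. A \textit{point} is a pair $(e,f)$ of oriented edges of $T_1$ and $T_2$. Distances between points are measured between their initial vertices. Fix a finite set $\Omega$ of representatives of the $\Gamma$-orbits of points. The \textit{type} of a point is its representative.

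A \textit{horizontal segment} of length $t$ is a pair $((e,f),(e',f))$, where $e'$ can be reached from $e$ in $t$ steps of the walk. \textit{Vertical segments} are defined in the same way. The \textit{shape} of a segment is its $\Gamma$-orbit. Fix an integer $\Lambda\geq 2$ and $\kappa>0$ such that for all $t\geq 1$:
\begin{enumerate}
\item[(a)] if $d(z,z')\leq t$ and $g^{-1}z,h^{-1}z'\in\Omega$, then $g^{-1}h\in B_{\Lambda t}$;
\item[(b)] segments of length $t$ have at most $2^{\Lambda t}$ shapes;
\item[(c)] after $t$ steps, a walk is at any given edge with probability at most $2^{1-\kappa t}$.
\end{enumerate}
Here (a) is the \v{S}varc--Milnor lemma, (b) holds because the degrees are bounded, and (c) holds because vertices of degree at least $3$ occur with bounded gaps along every geodesic.

The horizontal and vertical steps induce commuting Markov operators on the finite set of types, so they have a common stationary distribution. Choose $(e_0,f_0)\in\Omega$ with this distribution, run independent walks $(e_i)$ and $(f_j)$ from $e_0$ and $f_0$, and put $z_{i,j}=(e_i,f_j)$. The law of the array $(z_{i,j})_{i,j\geq0}$ modulo $\Gamma$ is invariant under shifts of both indices.

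\begin{definition}
The \textit{random $N\times R$ rectangle} has corners $z_{0,0},z_{N,0},z_{0,R},z_{N,R}$. Let $X^j_{s,t}$ be the shape of $(z_{s,j},z_{t,j})$, and put
\[
F(R,N)=H(X^R_{0,N}\mid X^0_{0,N}).
\]
\end{definition}

Given $f_0$ and the whole walk $(e_i)$, the conditional law of $X^R_{s,t}$ depends only on $X^0_{s,t}$. In particular,
\begin{equation}\label{eq:local}
H(X^R_{s,t}\mid X^0_{0,N})=F(R,t-s) \quad\mbox{ for $0\leq s\leq t\leq N$}.
\end{equation}

We begin with the lower bound on $F$. Let $y_j$ be the initial vertex of $f_j$. The next lemma is the analogue of the essential freeness of bireversible automaton groups \cite{SVV}.

\begin{lemma}\label{lem:escape}
If $h\in\Gamma\setminus Q_2$, then $d(y_j,hy_j)\to\infty$ almost surely, for the walk started at any edge of $T_2$.
\end{lemma}
\begin{proof}
Let $M$ be the set of vertices of $T_2$ with minimal displacement under $h$. It is convex, and $d(y,hy)\geq 2d(y,M)$ for every vertex $y$. It is a proper subset, because $h\notin Q_2$ and $T_2$ is not a line.

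Fix a vertex $x\in T_1$. For $y\in M$ write $(x,y)=g_yv_y$, where $g_y\in\Gamma$ and $v_y$ lies in a fixed finite set of vertices. The element $g_y^{-1}hg_y$ moves $v_y$ by a bounded distance, so it also lies in a finite set. If $y$ and $y'$ give the same vertex and the same conjugate, then $g_{y'}g_y^{-1}$ commutes with $h$ and maps $y$ to $y'$. Thus $C_\Gamma(h)$ has finitely many orbits on $M$, and there is $r$ such that every ball of radius $r$ contains a vertex outside $M$.

Such a ball lies at bounded distance ahead of every oriented edge. So the walk almost surely visits the complement of $M$ infinitely often. As the walk follows a geodesic ray and $M$ is convex, $d(y_j,M)\to\infty$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $Q_2$ is finite, then there is an integer $l\geq1$ such that $F(R,lR)\geq \kappa R/2-O(1)$ as $R\to\infty$.
\end{proposition}
\begin{proof}
Let $C$ be the constant from Proposition~\ref{prop:conj}. Fix $n$ so large that
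\[
|\Omega|(\Lambda n)^Cp^{1/C}\leq \tfrac14, \quad\mbox{ where } p=|Q_2|\,|\Omega|\,2^{1-\kappa n}.
\]
By Lemma~\ref{lem:escape} there is $D$ such that, for the vertical walk from any point of $\Omega$, with probability at least $1-1/(4C)$ we have $d(y_D,hy_D)>d(y_0,hy_0)$ for all $h\in B_{2\Lambda n}\setminus Q_2$.

Let $R\geq D$, $m=2\Lambda R$ and $N=mn$, so that $l=2\Lambda n$. Let $\mathcal{E}$ be the event that there is $\gamma\in\Gamma$ with
\[
\gamma e_0=e_0,\quad \gamma e_N=e_N,\quad d(\gamma y_0,y_R)=R,\quad d(y_0,\gamma y_0)\geq 2D.
\]
We claim that $\Pr(\mathcal{E})\leq 1/2$.

Put $g_0=1$. For $1\leq j\leq m$ choose $g_j$ independently and uniformly among the elements with $g_j^{-1}z_{jn,0}\in\Omega$, and put $s_j=g_{j-1}^{-1}g_j\in B_{\Lambda n}$. Given the past, the law of $s_j$ depends only on the type of $z_{(j-1)n,0}$. Let $\mu$ be the average of these $|\Omega|$ laws. The law of $(s_1,\ldots,s_m)$ is then bounded by $|\Omega|^m\mu^m$. The value of $s_j$ leaves at most $|\Omega|$ possibilities for $g_{j-1}^{-1}z_{jn,0}$, so by (c) the atoms of $\mu$ are at most $|\Omega|2^{1-\kappa n}$.

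Call $j\in\{0,\ldots,m-1\}$ \textit{good} if $d(y_D,hy_D)>d(y_0,hy_0)$ for all $h\in g_jB_{2\Lambda n}g_j^{-1}\setminus Q_2$. Given $z_{0,0}$, the vertical walk is independent of the horizontal walk and of $g_j$. By the choice of $D$, applied to the walk $(g_j^{-1}f_i)_i$, each $j$ is good with probability at least $1-1/(4C)$. By Markov's inequality, with probability at least $3/4$ all but at most $m/C$ indices are good.

Suppose that this happens and that $\mathcal{E}$ holds. Put $c_j=g_j^{-1}\gamma g_j$, so that $c_j=s_j^{-1}c_{j-1}s_j$. The element $\gamma$ fixes $e_0,\ldots,e_N$ and moves $y_0$ by at most $2R$, so $c_j\in B_m$ by (a). The vertices $y_0$ and $\gamma y_0$ are equidistant from $y_R$. Hence their midpoint lies on $[y_0,y_R]$, and $y_D\in[y_0,\gamma y_0]$. An element $h$ commuting with $\gamma$ moves $y_0$ and $\gamma y_0$ by the same distance. By convexity of displacement, $d(y_D,hy_D)\leq d(y_0,hy_0)$. For good $j$ it follows that $C_\Gamma(c_j)\cap B_{2\Lambda n}\subseteq Q_2$, and so $c_j$ is $p$-generic. Proposition~\ref{prop:conj} now gives
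\[
\Pr(\mathcal{E})\leq \tfrac14+\bigl(|\Omega|(\Lambda n)^Cp^{1/C}\bigr)^m\leq\tfrac12 .
\]

Now fix $f_0$ and $e_0,\ldots,e_N$, and consider a value of $f_R$ for which $\mathcal{E}$ fails. Every other possible value giving the same shape $X^R_{0,N}$ has the form $\gamma^{-1}f_R$, where $\gamma$ fixes $e_0$ and $e_N$. Then $d(\gamma y_0,y_R)=R$, and hence $d(y_0,\gamma y_0)<2D$. By (a) there are at most $|B_{2\Lambda D}|$ such $\gamma$. By (c) the conditional probability of this shape is $O(2^{-\kappa R})$. Since $F(R,N)$ is the expectation of minus the logarithm of this probability, the claim $\Pr(\mathcal{E})\leq1/2$ completes the proof.
\end{proof}

For the upper bound we join the ends of the top side by a polygonal path, any $K$ sides of which reveal only boundedly many bits about the top once the bottom is known. The construction is in the spirit of iterated secret sharing.

\begin{definition}
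The \textit{$(K,n)$-detour} of a segment $(z,w)$ is a random polygonal path from $z$ to $w$. For $K=0$ it is the segment itself. For $K\geq 1$, move the common coordinate of $z$ and $w$ by $n^2$ steps of the walk, and let $(z',w')$ be the resulting segment. The detour consists of three parts: the side $(z,z')$, the $(K-1,2n^2)$-detour of $(z',w')$, and the $(K-1,2n^2)$-detour of $(w,w')$ traversed backwards. Every walk uses fresh randomness.
\end{definition}

The detour has $2^{K+1}-1$ sides. If $K$ is fixed and the segment has length at most $n$, then the length of the detour is bounded by a polynomial in $n$.

\begin{lemma}\label{lem:detour}
For every $K$ there is a constant $C_K$ with the following property. Let $1\leq N,R\leq n$, and let $\beta,\sigma$ be the shapes of the bottom and the top of the random $N\times R$ rectangle. Let $Z$ be the tuple of shapes of at most $K$ prescribed sides of the $(K,n)$-detour of the top. Then
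\[
I(Z;\sigma\mid\beta)=H(Z\mid\beta)-H(Z\mid\sigma)\leq C_K.
\]
The same holds with the left and right sides in place of the bottom and the top.
\end{lemma}
\begin{proof}
The equality holds because, given the rectangle, the law of $Z$ depends only on $\sigma$. We prove the inequality for both directions by induction on $K$, starting with $C_0=0$. By symmetry it suffices to do the step for the top $(z,w)$. Let $\lambda,\tau,\rho$ be the shapes of $(z,z')$, $(z',w')$, $(w,w')$. Given the type of $z$, the shape $\lambda$ is independent of $(\beta,\sigma)$, and the same is true for $w$ and $\rho$. Hence
\begin{equation}\label{eq:sides}
I(\lambda;\sigma\mid\beta)\leq\log|\Omega| \quad\mbox{ and }\quad I(\rho;\sigma\mid\beta)\leq\log|\Omega|.
\end{equation}

For $\tau$ we use the monotonicity of entropy increments, as in \cite{KV}. The shapes $X^j=X^j_{0,N}$ form a stationary Markov chain, so $F(j+1,N)-F(j,N)=I(X^{j+1};X^1\mid X^0)$. By the data processing inequality, this does not increase with $j$. The triple $(\beta,\sigma,\tau)$ has the law of $(X^0,X^R,X^{R+n^2})$. Using $F(0,N)=0$ and (b), we get
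\begin{equation}\label{eq:top}
I(\tau;\sigma\mid\beta)=F(R+n^2,N)-F(n^2,N)\leq\frac{R}{n^2}F(n^2,N)\leq\Lambda.
\end{equation}

If all the prescribed sides lie in one of the three parts, the required bound follows from (\ref{eq:sides}), (\ref{eq:top}) and data processing. Otherwise the tuples $Z_2,Z_3$ coming from the second and third parts have at most $K-1$ entries each. Given $\beta,\sigma,\lambda,\tau,\rho$, they are independent, and their laws depend only on $\tau$ and on $\rho$, respectively. Therefore
\begin{align*}
I(Z;\sigma\mid\beta)&\leq I(\lambda;\sigma\mid\beta)+H(Z_2,Z_3\mid\beta,\lambda)-H(Z_2,Z_3\mid\beta,\lambda,\sigma)\\
&\leq\log|\Omega|+\bigl(H(Z_2\mid\beta)-H(Z_2\mid\tau)\bigr)+\bigl(H(Z_3\mid\lambda)-H(Z_3\mid\rho)\bigr).
\end{align*}
The pair $(\beta,\tau)$ is distributed as the bottom and the top of the random $N\times(R+n^2)$ rectangle. By stationarity, $(\lambda,\rho)$ is distributed as the left and right sides of the random $N\times n^2$ rectangle. All these dimensions are at most $2n^2$, so each bracket is at most $C_{K-1}$. We can take $C_K=2C_{K-1}+\Lambda+\log|\Omega|$.
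\end{proof}

\begin{proposition}\label{prop:upper}
We have $\max_{1\leq R\leq N}F(R,N)=o(N)$ as $N\to\infty$.
\end{proposition}
\begin{proof}
Suppose that $F(R,N)\geq\eps N$ for a fixed $0<\eps<1$, arbitrarily large $N$ and some $R\leq N$. Fix an integer $K>128k\Lambda/\eps$, and put $m=2^{K+1}-1$ and $\delta=\eps/(16\Lambda)$. The implied constants below do not depend on $N$ and $R$. We will cut an initial part of the top into $m$ pieces, none of which is determined by the others, and then contradict Lemma~\ref{lem:exchange}.

Write $\phi(t)=F(R,t)$. The shape of a segment determines the shapes of its subsegments. Conversely, if two subsegments cover it and share a point, their shapes determine its shape up to boundedly many possibilities, because the stabilizers of points have bounded order. By (\ref{eq:local}), the function $\phi$ is non-decreasing. Submodularity of entropy, applied to the intervals $[0,t']$ and $[t'-t,t'+u]$, gives
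\[
\phi(t'+u)-\phi(t')\leq\phi(t+u)-\phi(t)+O(1) \quad\mbox{ for $0\leq t\leq t'$}.
\]
Let $t\leq\eps N/(2\Lambda)$ and $1\leq u\leq N$. Then $\phi(t)\leq\eps N/2$ by (b), while $\phi(t+\lceil N/u\rceil u)\geq\eps N$. The difference is a sum of at most $2N/u$ increments of step $u$, so
\[
\phi(t+u)-\phi(t)\geq\eps u/4-O(1).
\]

Define $t_0=0$ and $t_j=t_{j-1}+\lfloor\delta^jN\rfloor$ for $1\leq j\leq m$. Then $t_m-t_j\leq2\delta^{j+1}N$ for all $j\geq 0$. Put
\[
\beta=X^0_{0,t_m},\quad \sigma=X^R_{0,t_m},\quad \xi_j=X^R_{t_{j-1},t_j},\quad W_j=(\beta,(\xi_i)_{i\neq j}).
\]
For every $j$ we obtain
\begin{equation}\label{eq:undetermined}
\begin{split}
H(\xi_j\mid W_j)&\geq H(\xi_j\mid\beta,\xi_1,\ldots,\xi_{j-1})-H(\xi_{j+1},\ldots,\xi_m)\\
&\geq\phi(t_j)-\phi(t_{j-1})-\Lambda(t_m-t_j)-O(1)\geq\frac{\eps}{8}\,\delta^jN-O(1).
\end{split}
\end{equation}

Now follow the $m$ segments with shapes $\xi_1,\ldots,\xi_m$, and return along the $(K,N)$-detour of $(z_{0,R},z_{t_m,R})$. This is a closed polygon with vertices $q_0,\ldots,q_{2m}=q_0$. Choose $g_i\in\Gamma$ with $\omega_i=g_i^{-1}q_i\in\Omega$ and $g_{2m}=g_0$, and put $s_i=g_{i-1}^{-1}g_i$. Then $(\hat s_1,\ldots,\hat s_{2m})$ is a factorization in $\WP(\Gamma)$, of length $N^{O(1)}$ by (a).

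The $i$th side has the shape of $(\omega_{i-1},s_i\omega_i)$. This shape determines the double coset of $s_i$ with respect to the finite stabilizers of $\omega_{i-1}$ and $\omega_i$. Let $\Theta$ record the skeleton of the factorization, all the types $\omega_i$, and the number of every $s_i$ in a fixed enumeration of its double coset. By the first item of Lemma~\ref{lem:exchange}, $H(\Theta)=O(\log N)$. Given $\Theta$, the element $s_i$ and the shape of the $i$th side determine each other. By the second item with $I=\{j\}$, the element $s_j$ is determined by the skeleton and the pieces adjacent to $j$ in its graph. So $\xi_j$ is a function of $\Theta$ and the shapes of the sides adjacent to $j$ in this graph.

The graph has at most $8km$ edges. Hence some fixed $j\leq m$ has expected degree at most $16k$, and its degree exceeds $K$ with probability at most $16k/K$. On this event we bound the entropy of $\xi_j$ by $\Lambda\delta^jN$, using (b). For every other value of $\Theta$, the shape $\xi_j$ is a function of $W_j$ and of the tuple $Z$ of shapes of some set of at most $K$ sides of the detour. Summing over all such sets, we get
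\[
H(\xi_j\mid W_j,\Theta)\leq\frac{16k}{K}\Lambda\delta^jN+\sum_Z I(\xi_j;Z\mid W_j,\Theta).
\]
The number of terms depends only on $K$. The variable $W_j$ includes $\beta$, and $(W_j,\xi_j)$ is a function of $(\beta,\sigma)$. So by Lemma~\ref{lem:detour} each term is at most
\[
I(\xi_j;Z\mid W_j)+H(\Theta)\leq I(Z;\sigma\mid\beta)+H(\Theta)=O(\log N).
\]
Consequently,
\[
H(\xi_j\mid W_j)\leq H(\xi_j\mid W_j,\Theta)+H(\Theta)\leq\frac{16k\Lambda}{K}\,\delta^jN+O(\log N).
\]
Since $16k\Lambda/K<\eps/8$, this contradicts (\ref{eq:undetermined}) for large $N$.
\end{proof}

We now combine the three propositions.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Reducible lattices are poly-context-free by the closure properties recalled in the introduction. For the converse, first consider two infinite trees without leaves. If neither is a line, Propositions~\ref{prop:lower} and~\ref{prop:upper} show that $Q_2$ is infinite. So in every case one of the kernels is infinite. By Proposition~\ref{prop:kernel} and its symmetric version, both are infinite, and the stabilizer of a vertex of either tree acts on that tree through a finite group.

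Now let $\Gamma$ be a poly-context-free lattice in $T_1\times\dots\times T_d$. We may discard the finite trees; if none remain, $\Gamma$ is finite. Replace every other tree by the union of its bi-infinite geodesics. This is an invariant subtree without leaves, and it is nonempty by cocompactness.

Choose vertices $o_i\in T_i$, and let $A_i$ be the subgroup fixing $o_j$ for all $j\neq i$. It is a lattice in $T_i$. For $j\neq i$, the subgroup fixing $o_r$ for all $r\neq i,j$ is a lattice in $T_i\times T_j$. It is finitely generated, hence poly-context-free, and its stabilizer of $o_j$ is $A_i$. By the first paragraph, $A_i$ acts on $T_j$ through a finite group. So $A_i$ has a free subgroup $G_i$ of finite index that acts trivially on every $T_j$ with $j\neq i$.

For $i\neq j$ the commutators of elements of $G_i$ and $G_j$ lie in the finite kernel of the action on the product. Hence each of the finitely many generators of $G_j$ has finitely many conjugates under $G_i$. After passing to subgroups of finite index, we may assume that the groups $G_i$ commute with each other. We get a homomorphism $G_1\times\dots\times G_d\to\Gamma$, through which the direct product acts freely and with finitely many orbits on the vertices of $T_1\times\dots\times T_d$. It is therefore injective, and its image has finite index.
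\end{proof}

\begin{remark}
Brough's conjecture for arbitrary groups is not proved here. In particular, our arguments do not decide whether $\mathbb{Z}^2*\mathbb{Z}$ or the fundamental group of a closed hyperbolic surface is poly-context-free. They also use cocompactness throughout, so non-uniform lattices are not covered by Theorem~\ref{thm:lattice}.
\end{remark}

\end{document}
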